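# The matrix–vector complexity of $Ax=b$ from a triangular system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereziński, Epperly, and Meyer proved that a randomized algorithm needs at least about $\frac14\kappa\log(1/\varepsilon)$ products with $A$ and $A^\top$ to solve a linear system of condition number $\kappa$ to accuracy $\varepsilon$. This paper gives a short proof of their theorem, with $\frac14$ replaced by the optimal constant $1$. The hard instance is a Gaussian skew-symmetric matrix plus a multiple of the identity. Whatever the algorithm does, the coordinates of its output satisfy a triangular system whose right-hand side is no larger than the residual. A finite geometric series then finishes the proof. Unlike the original argument and Shamir's later simplification, the proof uses no approximation theory, no specially designed spectrum, and no reduction to block Krylov methods.

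## 1 Introduction

A large linear system $Ax=b$ is usually solved by an iterative method, which sees the matrix $A\in\mathbb R^{n\times n}$ only through matrix–vector products (matvecs). A *two-sided* algorithm may request either $Az$ or $A^\top z$ at unit cost. It may choose the vectors $z$ adaptively and at random, and all other computation is free. Its goal is to output $\tilde x$ with

$$\|A\tilde x-b\|\le\varepsilon\|b\|. \tag{1.1}$$

The cost of this task is governed by the condition number $\operatorname{cond}(A)=\sigma_{\max}(A)/\sigma_{\min}(A)$.

### 1.1 Background and research question

If $\operatorname{cond}(A)\le\kappa$, conjugate gradient on the normal equations achieves (1.1) within $\kappa\log(2/\varepsilon)+2$ matvecs [Gre97, Ch. 3]. Lower bounds of this order for deterministic algorithms are classical [NY83, TWW88]. They let an adversary build the matrix in response to the queries, which is not possible when the queries are random.

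Dereziński, Epperly, and Meyer [DEM26] settled the randomized case. Their proof passes through trace estimation, polynomial inapproximability, the block Krylov reduction of Chewi et al. [CDL+24], and total variation bounds for Wishart matrices.

Shamir [Sha26] found a much shorter proof, the simplest earlier one known to us. It keeps two substantial steps. The first builds a hard spectrum from the extremal property of Chebyshev polynomials and a duality theorem for best approximation. The second is a coupling that places all adaptive queries inside a block Krylov space. This leaves a question:

> *Can the lower bound be proved without either step?*

### 1.2 Our results

It can. The main theorem of [DEM26], Theorem 1.1 there, is the case $c<\frac14$ of the following statement.

**Theorem 1.1 (Linear systems: Two-sided lower bound).** *Fix $0<c<1$. No randomized algorithm, given $\kappa$, $\varepsilon$, and $b$, uses at most $c\,\kappa\log(1/\varepsilon)$ two-sided matvecs and achieves (1.1) with probability at least $5/6$ whenever $\operatorname{cond}(A)\le\kappa$. Indeed, for each sufficiently large $\kappa$, this is impossible for all sufficiently small $\varepsilon$.*

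The conjugate gradient bound shows that the statement is false for $c>1$. We deduce Theorem 1.1 from an explicit bound on the residual.

**Theorem 1.2 (Linear systems: Residual after $t$ matvecs).** *Let $0<\eta\le\frac12$ and $\kappa\ge6/\eta$. Let $t\ge1$ and $n\ge(16\kappa t/\eta)^2$ be integers. For every randomized algorithm using at most $t$ two-sided matvecs, there is a matrix $A\in\mathbb R^{n\times n}$ with $\operatorname{cond}(A)\le\kappa$ on which, for $b=e_1$,*

$$\|A\tilde x-b\|>\frac1{2\kappa}\exp\Bigl(-\frac{t}{(1-\eta)\kappa}\Bigr)\quad\text{with prob.}\ge\frac23. \tag{1.2}$$

**Our techniques.** Take $A=aI+S$, where $S$ is Gaussian and skew-symmetric, $\|S\|\approx2$, and $a\approx2/\kappa$. Put the orthonormalized queries in a matrix $Z$. Count the output as a query, so that $\tilde x=Zy$. Each response consists of a part the algorithm could have predicted and a fresh Gaussian vector. If $G$ collects the fresh vectors, then

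$$SZ=G-ZN,\qquad\text{where }N=G^\top Z\text{ is strictly upper triangular.}$$

In high dimension, the columns of $G$ are nearly orthonormal and nearly orthogonal to $b$. If this were exact, we would have $\|N\|\le1$ and

$$G^\top(A\tilde x-b)=(I+aN-N^2)\,y .$$

Because $N$ is nilpotent, the inverse of $I+aN-N^2$ has norm at most about $\kappa e^{t/\kappa}$. A residual much smaller than $e^{-t/\kappa}/\kappa$ would therefore force $\tilde x\approx0$, and the zero vector has residual $1$. Section 2 makes this rigorous by applying Gram–Schmidt to $G$.

### 1.3 Extension: SPD systems and low accuracy

Standard reductions give two further bounds, proved in Appendix B. The first concerns symmetric positive definite (SPD) matrices and contains [DEM26, Thm. 1.3].

**Corollary 1.3 (SPD systems).** *Fix $0<c<\frac12$. No randomized algorithm uses at most $c\sqrt\kappa\log(1/\varepsilon)$ matvecs and achieves (1.1) with probability at least $5/6$ for all $\kappa$, $\varepsilon$, and SPD systems with $\operatorname{cond}(A)\le\kappa$.*

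The second removes the requirement that $\varepsilon$ be small.

**Corollary 1.4 (Every accuracy).** *Fix $\kappa\ge12$ and $0<\varepsilon<1$. Suppose an algorithm uses at most $t$ two-sided matvecs and achieves (1.1) with probability at least $5/6$ on every system, of any dimension, with $\operatorname{cond}(A)\le\kappa$. Then $t\ge\frac56(\kappa-6)\log(1/\varepsilon)-1$.*

### 1.4 Related work

**The two earlier proofs.** Each gives something that ours does not. The method of [DEM26] covers general spectral sums. Shamir's proof works in dimension $O(t^2)$ and against a stronger oracle, and it has been adapted to complex spectra [CEM+26]. His calculation ends with the constant $\frac13$, but retaining the exact Chebyshev rate in it would also give $1$. The contribution claimed here is thus the simpler argument.

**Hidden random matrices.** It is well known that the unqueried block of a Gaussian matrix stays Gaussian. Lemma 2.3 is the skew-symmetric version of a lemma of Simchowitz, El Alaoui, and Recht [SER18, Lem. 2.4], and Bolthausen [Bol14] uses similar conditioning. Earlier applications to linear systems went through eigenvalue problems and gave weaker bounds [Sim18, BHSW20]. What appears to be new is the triangular system of Section 2.3, together with the use of a shifted skew-symmetric Gaussian matrix as the hard instance.

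**Shifts and chains.** The identity $SZ=G-ZN$ is a finite analogue of Voiculescu's model of a semicircular variable as a shift plus its adjoint [VDN92]. For Krylov queries, $N$ is approximately the ordinary shift matrix. One then sees a tridiagonal chain like those in the deterministic lower bounds [NY83, Nes04].

### 1.5 Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, and $\log$ for the natural logarithm. An algorithm's queries and output are measurable functions of its random seed and the earlier responses. On a matrix that violates the promise $\operatorname{cond}(A)\le\kappa$, an algorithm that does not finish within its budget is taken to output $0$.

## 2 Lower bound for two-sided algorithms

This section proves Theorems 1.1 and 1.2. After describing the instance, we need one probabilistic ingredient and one deterministic ingredient.

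### 2.1 The hard instance

Let $S=-S^\top\in\mathbb R^{n\times n}$ have independent $\mathcal N(0,1/n)$ entries above the diagonal. For a shift $a>0$ to be chosen later, set

$$A=aI+S,\qquad b=e_1 .$$

Since $z^\top Az=a\|z\|^2$, the singular values of $A$ lie in $[a,\,a+\|S\|]$. Expanding in the entries of $S$ gives, for any fixed vectors $u,v,u',v'$,

$$n\,\mathbb E\bigl[(u^\top Sv)(u'^\top Sv')\bigr]=\langle u,u'\rangle\langle v,v'\rangle-\langle u,v'\rangle\langle v,u'\rangle. \tag{2.1}$$

Hence $S$ has the same distribution in every orthonormal basis. We use two standard facts about Gaussians.

**Imported Lemma 2.1 (Poincaré inequality; [BLM13, Sec. 3.7]).** *An $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$.*

**Fact 2.2 (Norm of a Gaussian matrix).** *For $\delta>0$, we have $\mathbb P\{\|S\|>2+\delta\}\le1/(n\delta^2)$.*

Bounds like Fact 2.2 are usually stated for symmetric or unstructured matrices, so Appendix A includes a proof. The value $2$ matters only for the leading constant.

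### 2.2 Ingredient 1: Each query reveals a fresh Gaussian vector

Consider a deterministic algorithm using at most $t$ matvecs. Put $m=\lfloor t/2\rfloor+1$, so that $2m\ge t+1$, and assume $n>4m$.

Both $Az=az+Sz$ and $A^\top z=az-Sz$ are determined by $Sz$, so we may let the algorithm query $S$. Treat its output as one more query, and pad to exactly $2m$ queries. Replace each query by its normalized component orthogonal to the earlier ones. If that component vanishes, use a new orthogonal unit vector chosen by a fixed rule. By linearity, no information is lost.

We obtain a matrix $Z=[z_1\ \cdots\ z_{2m}]$ with orthonormal columns such that $z_i$ is determined by $Sz_1,\dots,Sz_{i-1}$, and $\tilde x\in\operatorname{range}(Z)$.

Let $P_i$ be the orthogonal projector onto $\{z_1,\dots,z_i\}^\perp$, and define

$$g_i=P_iSz_i,\qquad G=[g_1\ \cdots\ g_{2m}].$$

Skew-symmetry gives $z_i^\top Sz_i=0$, and $z_j^\top Sz_i=-(Sz_j)^\top z_i=-g_j^\top z_i$ for $j<i$. Also $g_j^\top z_i=0$ for $j\ge i$. Therefore

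$$Sz_i=g_i-\sum_{j<i}z_j\,g_j^\top z_i,\qquad\text{that is,}\qquad SZ=G-ZG^\top Z. \tag{2.2}$$

**Lemma 2.3 (Fresh Gaussians).** *Given the first $i-1$ responses, $g_i\sim\mathcal N(0,P_i/n)$.*

*Proof.* Let $S'$ be an independent copy of $S$. We show by induction that, given the first $i$ responses, $P_iSP_i$ is distributed as $P_iS'P_i$. This is trivial for $i=0$, where $P_0=I$.

Condition on the first $i-1$ responses, which fix $z_1,\dots,z_i$. Both $g_i$ and $P_iSP_i$ are blocks of $P_{i-1}SP_{i-1}$, so they are jointly distributed as $P_iS'z_i$ and $P_iS'P_i$. In an orthonormal basis starting with $z_1,\dots,z_i$, these are the part of column $i$ below the diagonal and the trailing $(n-i)\times(n-i)$ block. They are independent, and the first has law $\mathcal N(0,P_i/n)$. By (2.2), the $i$th response reveals exactly $g_i$, so it leaves the law of $P_iSP_i$ unchanged. ∎

Next, orthogonalize $g_i$ against everything that precedes it. Let $\Pi_i$ be the orthogonal projector onto $V_i^\perp$, and define $h_i$ and $H$, by

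$$V_i=\operatorname{span}\{b,\ z_1,\dots,z_i,\ g_1,\dots,g_{i-1}\},\qquad h_i=\frac{\Pi_ig_i}{\|\Pi_ig_i\|},\qquad H=[h_1\ \cdots\ h_{2m}].$$

Since $\dim V_i\le2i$, this barely moves $g_i$.

**Lemma 2.4 (Orthogonalization changes little).** *The matrix $H$ is almost surely well defined, and $\mathbb E\|G-H\|_{\mathrm F}^2\le16m^2/n$.*

*Proof.* Condition on the first $i-1$ responses, which fix $\Pi_i$. Since $\Pi_iP_i=\Pi_i$, Lemma 2.3 gives $\Pi_ig_i\sim\mathcal N(0,\Pi_i/n)$. Its length $\rho=h_i^\top g_i$ is almost surely positive and satisfies $1-2i/n\le\mathbb E\rho^2\le1$. By Imported Lemma 2.1, $\operatorname{Var}\rho\le1/n$. Thus $\mathbb E\rho\ge(\mathbb E\rho)^2\ge1-(2i+1)/n$, and

$$\mathbb E\|g_i-h_i\|^2=\mathbb E\|g_i\|^2+1-2\,\mathbb E\rho\le\frac{4i+2}n .$$

Summing over $i\le2m$ gives $8m(m+1)/n\le16m^2/n$. ∎

### 2.3 Ingredient 2: The output solves a triangular system

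The second ingredient involves no probability.

**Lemma 2.5 (Residual bound).** *Suppose that $\|A\|\le3$, $\|G-H\|\le\delta$, and $\gamma:=a+2\delta<1$. Then every $x\in\operatorname{range}(Z)$ satisfies*

$$\|Ax-b\|>\frac\gamma3(1-\gamma)^m .$$

*Proof.* The vector $h_i$ is orthogonal to $V_i$, which contains $h_1,\dots,h_{i-1}$. The vector $g_i$ is orthogonal to $z_1,\dots,z_i$. It follows that:

- $H^\top H=I$ and $H^\top b=0$;
- $H^\top G$ is upper triangular;
- $N:=H^\top Z$ and $G^\top Z$ are strictly upper triangular, and $\|N\|\le1$.

By (2.2), the $2m\times2m$ matrix

$$T:=H^\top AZ=aN+H^\top G-N\,G^\top Z$$

is upper triangular. Substituting $G=H+\Delta$ gives

$$T=I+E-N^2,\qquad E=aN+H^\top\Delta-N\Delta^\top Z .$$

Here $\|E\|\le a+2\delta=\gamma$, and $E$ is upper triangular because $T$ and $N^2$ are. So $(I+E)^{-1}$ is upper triangular, with norm at most $(1-\gamma)^{-1}$.

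Set $M=(I+E)^{-1}N^2$. Its entry $M_{ij}$ vanishes unless $j\ge i+2$, so $M^m=0$. Since $T=(I+E)(I-M)$, we obtain

$$T^{-1}=\sum_{j=0}^{m-1}M^j(I+E)^{-1},\qquad \|T^{-1}\|\le\sum_{j=1}^{m}(1-\gamma)^{-j}=\frac{(1-\gamma)^{-m}-1}{\gamma}.$$

Now write $x=Zy$ and $r=Ax-b$. Because $H^\top b=0$, we have $Ty=H^\top r$, and hence $\|x\|=\|y\|\le\|T^{-1}\|\,\|r\|$. Therefore

$$1=\|b\|\le\|r\|+3\|x\|\le\bigl(1+3\|T^{-1}\|\bigr)\|r\|.$$

The factor in parentheses is less than $3(1-\gamma)^{-m}/\gamma$. ∎

### 2.4 Putting it all together

*Proof of Theorem 1.2.* Choose

$$K=(1-\eta)\kappa,\qquad\gamma=\frac2{K+2},\qquad\delta=\frac\eta{2\kappa},\qquad a=\gamma-2\delta .$$

The hypotheses $\eta\le\frac12$ and $\eta\kappa\ge6$ give $8\le K+2\le\kappa$. Thus $2/\kappa\le\gamma\le\frac14$ and $a>0$. They also give $(\kappa-1)\gamma-2=2(\eta\kappa-3)/(K+2)\ge\eta$, which rearranges to

$$2+\gamma\le\kappa\gamma-\eta=\kappa a. \tag{2.3}$$

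Fix the algorithm's seed, and run it on the instance of Section 2.1. We have $m\le t$ and $n\delta^2\ge64t^2$. By Fact 2.2, Lemma 2.4, and Markov's inequality, the event

$$\|S\|\le2+\delta\quad\text{and}\quad\|G-H\|\le\delta$$

fails with probability at most $(1+16t^2)/(n\delta^2)\le17/64<1/3$.

On this event, $\|A\|\le2+\gamma\le3$. By (2.3), the singular values of $A$ lie in $[a,\kappa a]$, so $\operatorname{cond}(A)\le\kappa$. Since $m\le1+t/2$ and $1-\gamma=(1+2/K)^{-1}\ge e^{-2/K}$, Lemma 2.5 gives

$$\|A\tilde x-b\|>\frac{\gamma(1-\gamma)}3\,e^{-t/K}\ge\frac1{2\kappa}e^{-t/K}.$$

So for every seed, the singular value bounds and the residual bound hold together with probability greater than $2/3$ over $S$. By Fubini's theorem, there is a fixed $S$ for which they hold together with probability greater than $2/3$ over the seed. The corresponding matrix $A$ has the required properties. ∎

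*Proof of Theorem 1.1.* Pick $\eta\in(0,\frac12]$ with $c<1-\eta$, and take any $\kappa\ge6/\eta$. For small $\varepsilon$, apply Theorem 1.2 with $t=\lfloor c\kappa\log(1/\varepsilon)\rfloor\ge1$. The right-hand side of (1.2) is at least $\varepsilon^{c/(1-\eta)}/(2\kappa)$. The exponent is less than $1$, so this exceeds $\varepsilon$ for all sufficiently small $\varepsilon$. The algorithm then achieves (1.1) with probability at most $1/3$ on some matrix with $\operatorname{cond}(A)\le\kappa$. ∎

## 3 Conclusion

The two-sided lower bound follows from the order in which information arrives. Each fresh direction is orthogonal to the queries made before it. This makes $N$ nilpotent, and nilpotence cuts a geometric series off after about $t/2$ terms.

The argument has two limitations. It needs dimension of order $\kappa^2t^2$, partly because Lemma 2.4 uses the Frobenius norm. It also treats only the inverse. It would be interesting to know whether (2.2) gives equally short lower bounds for computing $f(A)b$ with other functions $f$.

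## Appendix A. Deferred proof of Fact 2.2

We adapt the textbook comparison argument [Ver18, Sec. 7.3].

**Imported Theorem A.1 (Sudakov–Fernique; [Ver18, Thm. 7.2.11]).** *If centered Gaussian processes satisfy $\mathbb E(X_s-X_{s'})^2\le\mathbb E(Y_s-Y_{s'})^2$ for all indices $s,s'$, then $\mathbb E\sup_sX_s\le\mathbb E\sup_sY_s$.*

*Proof of Fact 2.2.* Assume $n\ge2$, since otherwise $S=0$. For orthonormal pairs $(u,v)$, let

$$X_{u,v}=\sqrt n\,u^\top Sv,\qquad Y_{u,v}=\xi^\top u+\zeta^\top v,$$

where $\xi,\zeta$ are independent standard Gaussian vectors. Since $Sv\perp v$, we have $\sup X_{u,v}=\sqrt n\,\|S\|$. For two pairs, let $C=[u\ v]^\top[u'\ v']$. By (2.1),

$$\mathbb E(X_{u,v}-X_{u',v'})^2=2-2\det C,\qquad \mathbb E(Y_{u,v}-Y_{u',v'})^2=4-2\operatorname{tr}C .$$

The second quantity exceeds the first by $2\det(I-C)$, which is nonnegative because $\|C\|\le1$. Hence $\sqrt n\,\mathbb E\|S\|\le\mathbb E\|\xi\|+\mathbb E\|\zeta\|\le2\sqrt n$.

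Each $X_{u,v}$ is a linear form of variance $1$ in the standard Gaussians $\sqrt n\,S_{ij}$, $i<j$. Their supremum is therefore $1$-Lipschitz, and $\operatorname{Var}\|S\|\le1/n$ by Imported Lemma 2.1. Chebyshev's inequality completes the proof. ∎

## Appendix B. Additional lower bounds

Nothing in this appendix is needed for Theorems 1.1 and 1.2.

### B.1 SPD systems

This is the usual reduction through the normal equations. A version appears in [Sha26].

*Proof of Corollary 1.3.* Suppose such an algorithm exists. Given a general system with $\operatorname{cond}(A)\le\kappa$, apply it to $AA^\top y=b$, whose condition number is at most $\kappa^2$, and return $\tilde x=A^\top\tilde y$. The two residuals are equal. The cost is at most $2c\kappa\log(1/\varepsilon)+1$ matvecs. Since $2c<1$, this contradicts Theorem 1.1 for large $\kappa$ and small $\varepsilon$. ∎

### B.2 Low accuracy

Following [DEM26], we use iterative refinement.

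*Proof of Corollary 1.4.* Start from $\tilde x=0$ and perform $k$ rounds. In each round, run the algorithm on the current residual with a fresh seed. Spend one more matvec to test the proposed correction, and accept it only if the residual decreases.

Given the past, each round multiplies the residual norm by at most $\varepsilon$ with probability at least $5/6$. Fix $0<p<5/6$. By comparison with a binomial variable, the final relative residual is at most $\varepsilon^{pk}$ with probability greater than $1/3$ once $k$ is large. Theorem 1.2, with $\eta=6/\kappa$ and $n$ large enough, then forces

$$\varepsilon^{pk}>\frac1{2\kappa}\exp\Bigl(-\frac{k(t+1)}{\kappa-6}\Bigr).$$

Take logarithms, divide by $k$, and let $k\to\infty$. This gives $t+1\ge p(\kappa-6)\log(1/\varepsilon)$. Now let $p\to5/6$. ∎

### B.3 Symmetric systems at accuracy $1/n$

The hard matrices in [DEM26, Thm. 2.8] are symmetric, with $\varepsilon=1/n$ and $n$ larger than $\kappa^6$. The present proof reaches that setting as well.

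**Corollary B.1 (Symmetric systems).** *Let $\kappa\ge24$, and let $n\ge2$ satisfy $n\ge2^{12}\kappa^4\log^2n$. Achieving (1.1) with $\varepsilon=1/n$ and probability at least $5/6$, on all symmetric $n\times n$ systems of condition number at most $\kappa$, takes more than $\frac14\kappa\log n$ matvecs.*

*Proof.* Suppose otherwise. Take $\eta=\frac14$ and $a$ as in Section 2.4. Given $A$ of order $\lfloor n/2\rfloor$ with singular values in $[a,\kappa a]$, apply the algorithm to

$$\begin{bmatrix}0&A\\A^\top&0\end{bmatrix}\begin{bmatrix}y\\x\end{bmatrix}=\begin{bmatrix}b\\0\end{bmatrix}.$$

If $n$ is odd, append a diagonal entry $a$ to the matrix and a zero to the right-hand side. The condition number is at most $\kappa$, each matvec costs two matvecs with $A$ or $A^\top$, and the residual is at least $\|Ax-b\|$.

We have thus solved $Ax=b$ to accuracy $1/n$ with at most $t=\lfloor\frac12\kappa\log n\rfloor$ matvecs. But $\lfloor n/2\rfloor\ge(64\kappa t)^2$, so the proof of Theorem 1.2 supplies such an $A$ on which the residual exceeds $n^{-2/3}/(2\kappa)\ge1/n$ with probability at least $2/3$. ∎

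### B.4 One-sided algorithms

A *one-sided* algorithm cannot multiply by $A^\top$. The lower bound of [DEM26] for this model already has a short proof. For completeness we give a condensed form of their argument, and claim no new idea.

**Theorem B.2 ([DEM26, Thm. 1.2]).** *Let $n$ be sufficiently large. A one-sided algorithm that achieves (1.1) with probability at least $2/3$ on all orthogonal $n\times n$ systems needs $\lceil n/2\rceil$ matvecs if $\varepsilon=\frac12$, and $n$ matvecs if $\varepsilon=0.2/\sqrt n$.*

*Proof.* Let $A$ be a uniformly random orthogonal matrix, let $b=e_1$, and fix the seed. Orthonormalize the $t<n$ queries, and complete them by a fixed rule to an orthogonal matrix $Z$.

A uniformly random isometry sends a fixed unit vector to a uniform unit vector. Given that image, it restricts to a uniformly random isometry between the two orthogonal complements [Mec19, Ch. 1]. Applying this one column at a time shows that $V=AZ$ is a uniformly random orthogonal matrix.

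Let $y$ and $w$ consist of the last $n-t$ coordinates of $Z^\top\tilde x$ and $V^\top b$, respectively. Then

$$\|A\tilde x-b\|=\|Z^\top\tilde x-V^\top b\|\ge\|y-w\|.$$

The first $t$ columns of $V$ determine $y$. Negating the other columns preserves the law of $V$ and negates $w$. Since $\max\|y\pm w\|\ge\|w\|$, the algorithm fails with probability at least $\frac12\mathbb P\{\|w\|>\varepsilon\}$.

The vector $V^\top b$ is uniform on the unit sphere. For $t=\lceil n/2\rceil-1$, we have $\|w\|^2\to\frac12$ in probability. For $t=n-1$, the scalar $\sqrt n\,w$ tends in law to a standard Gaussian, whose absolute value exceeds $0.2$ with probability above $0.84$. In both cases the failure probability exceeds $0.4$ for large $n$. Averaging over the seed finishes the proof. ∎

## References

[BHSW20] M. Braverman, E. Hazan, M. Simchowitz, and B. Woodworth. The gradient complexity of linear regression. *COLT*, 2020.

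[BLM13] S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[Bol14] E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Communications in Mathematical Physics* 325, 2014.

[CDL+24] S. Chewi, J. de Dios Pont, J. Li, C. Lu, and S. Narayanan. Query lower bounds for log-concave sampling. *Journal of the ACM* 71(4), 2024.

[CEM+26] C. Chen, E. N. W. Epperly, M. W. Mahoney, R. A. Meyer, and J. Urschel. A new angle on matrix–vector complexity. arXiv:2611.31955, 2026.

[DEM26] M. Dereziński, E. N. Epperly, and R. A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842, 2026.

[Gre97] A. Greenbaum. *Iterative Methods for Solving Linear Systems*. SIAM, 1997.

[Mec19] E. Meckes. *The Random Matrix Theory of the Classical Compact Groups*. Cambridge University Press, 2019.

[Nes04] Y. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.

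[NY83] A. S. Nemirovsky and D. B. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.

[SER18] M. Simchowitz, A. El Alaoui, and B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. *STOC*, 2018. arXiv:1804.01221.

[Sha26] O. Shamir. A simple complexity lower bound for solving $Ax=b$. arXiv:2609.10874, 2026.

[Sim18] M. Simchowitz. On the randomized complexity of minimizing a convex quadratic function. arXiv:1807.09386, 2018.

[TWW88] J. F. Traub, G. W. Wasilkowski, and H. Woźniakowski. *Information-Based Complexity*. Academic Press, 1988.

[VDN92] D. Voiculescu, K. Dykema, and A. Nica. *Free Random Variables*. American Mathematical Society, 1992.

[Ver18] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, first edition, 2018.
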